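\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\setlist[enumerate]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
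\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Quot}{Quot}

\title{The dimension of Hilbert schemes of points\\ on singular surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We show that a complex surface with normal tangent cones has all its
  Hilbert schemes of points of the expected dimension if and only if
  its multiplicities are at most $4$. For large classes of
  singularities of even multiplicity $e \ge 4$, we show that the
  Hilbert scheme of $n$ points has dimension asymptotic to $en/2$. The
  upper bounds come from a degeneration to nilpotent representations
  of a preprojective algebra.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{Fog68}, Fogarty proves that the Hilbert scheme $\Hilb^n(S)$
of a smooth connected surface $S$ is irreducible of dimension $2n$.
This remains true if $S$ has ADE singularities \cite{Zhe23,CGGS21a};
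see also \cite{CY26}. It fails for worse singularities. Mir\'o-Roig
and Pons-Llopis \cite{MP13}, adapting a dimension count of Iarrobino
\cite{Iar72}, show that the Hilbert schemes of the cone over a curve
of degree $e \ge 5$ are eventually reducible, because there are too
many subschemes supported at the vertex. For hypersurfaces, Graffeo
and Lella \cite{GL26} find such a family already at $n = 22$. Two
questions remain: which singular surfaces satisfy $\dim \Hilb^n(S) =
2n$ for all $n$, and how fast does the dimension grow for the others?

Both questions ask for upper bounds. At a normal singularity of
multiplicity $e$, Iarrobino's construction gives families of dimension
roughly $en/2$. On the other side, the completed local ring is free of
rank $e$ over a regular ring, so the theorem of Ellingsrud--Lehn and
Baranovsky on punctual Quot schemes \cite{EL99,Bar00} bounds all such
families by $en - 1$. This gap of a factor of two leaves triple and
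quadruple points undecided. Quadruple points are the critical case,
since there $en/2$ is exactly the expected dimension.

We answer the first question for {\it ordinary} singularities, by
which we mean those whose tangent cone is normal. Equivalently, the
tangent cone is the cone over a smooth, connected, projectively normal
curve, which we call the {\it tangent curve}.

\begin{theorem}[Expected dimension]
  Let $S$ be a surface with ordinary singularities.
  \begin{enumerate}
  \item (Theorem~\ref{thm:expected}) $\dim \Hilb^n(S) = 2n$ for all
    $n$ if and only if every point of $S$ has multiplicity at most
    $4$. In that case there is only one component of dimension $2n$,
    unless some tangent curve is a rational normal quartic.

  \item (Theorem~\ref{thm:quadruple}) If the tangent curve at $p$ is a
    plane quartic and $n \ge 30$, then the locus of subschemes
    supported at $p$ has dimension $2n-4$ for even $n$, and $2n-5$ or
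    $2n-4$ for odd $n$.
  \end{enumerate}
\end{theorem}

So the bound $e \ge 5$ in \cite{MP13,GL26} is optimal for excess
dimension. A quadruple point of a hypersurface, despite being wild and
not even log canonical, stays below the threshold by only a bounded
amount. The same method answers the second question in many cases.

\begin{theorem}[Growth rate]
  Let $S$ have a single singular point, ordinary of even multiplicity
  $e \ge 4$, with tangent curve $C$.
  \begin{enumerate}
  \item (Theorem~\ref{thm:growth}) If $C$ is a very general plane
    curve, then $\dim \Hilb^n(S) = en/2 + O(1)$.

  \item (Theorem~\ref{thm:growth}) If $C$ is any curve of genus at
    most $e/4$, then $\dim \Hilb^n(S) = en/2 + O(\sqrt n)$.
  \end{enumerate}
\end{theorem}

The factor of two is gained as follows. Instead of viewing the local
ring as a module of rank $e$ over a smooth surface, we degenerate it
to a module of rank $e/2$ over a {\it double} point of type $A$. After
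the action of the remaining coordinates is forgotten, its finite
quotients lift to nilpotent representations of the preprojective
algebra of a cyclic quiver. By a theorem of Lusztig \cite{Lus91},
these form a half-dimensional variety. As a result, punctual Quot
schemes of a type $A$ double point are essentially no larger than
those of a smooth point, while the rank has been halved.

The passage from Kleinian singularities to quivers is the one used in
\cite{CGGS21a,CGGS21b}. Degeneration to monomial ideals, and
forgetting the action of one variable, are used to bound Hilbert
schemes of smooth varieties in \cite{BI78,RS22}. Our lower bounds use
Iarrobino's families \cite{Iar72,Iar84} and their generalization, the
$2$-step ideals of \cite{GGGL25,Siv26}.

There are limits to what we prove. We do not exclude components of
dimension less than $2n$, so we make no claim of irreducibility. For
odd $e \ge 5$ we do not determine the growth rate; for a very general
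plane tangent curve we only place it between $e/2$ and $(e+1)/2$.
Non-ordinary singularities are covered only in part
(Remark~\ref{rem:non-ordinary}).

\subsection{Outline of the paper}

Section~\ref{sec:quot} is about punctual Quot schemes. In
\S\ref{sec:review}, we fix notation and record the semicontinuity
statements which allow us to degenerate a singularity. In
\S\ref{sec:type-A}, we bound the punctual Quot schemes of type $A$
singularities (Proposition~\ref{prop:quot}).

In \S\ref{sec:upper}, we deduce upper bounds for punctual Hilbert
schemes. Hypersurfaces are treated in \S\ref{sec:hypersurfaces}, by
degeneration to a thickened pair of planes
(Theorem~\ref{thm:hypersurface}), and other cones in
\S\ref{sec:cones}.

Section~\ref{sec:main} contains the main theorems. We construct
matching lower bounds in \S\ref{sec:lower} and combine the two in
\S\ref{sec:global}. Finally, in \S\ref{sec:quadruple}, we refine the
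degeneration so that it keeps track of Hilbert functions, which gives
the exact constant for quadruple points.

\section{Punctual Quot schemes}
\label{sec:quot}

\subsection{Notation and review}
\label{sec:review}

\subsubsection{}

We work over $\bC$. Surfaces are integral and quasi-projective. Only
dimensions matter to us, so all moduli spaces are given their reduced
structure.

\subsubsection{}

\begin{definition}
  Let $A$ be a noetherian $\bC$-algebra with a distinguished maximal
  ideal $\fm$ such that $A/\fm = \bC$. For a quotient of a polynomial
  ring, $\fm$ is always generated by the variables. Given a finitely
  generated $A$-module $F$, let
  \[ \Quot_n(A, F) \coloneqq \{K \subset F : \dim F/K = n \text{ and } F/K \text{ is supported at } \fm\} \]
  be the {\it punctual Quot scheme} of submodules of $F$. Every such
  $K$ contains $\fm^n F$, so this is a closed subvariety of a
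  Grassmannian of $F/\fm^n F$. The {\it punctual Hilbert scheme} is
  \[ H_n(A) \coloneqq \Quot_n(A, A). \]
\end{definition}

If $A'$ is a quotient of $A$, then $H_n(A')$ is a closed subvariety of
$H_n(A)$.

\subsubsection{}

For a polynomial $f$ and integer weights $w$ on the variables, let
$\init_w f$ denote the sum of the terms of $f$ of lowest weight.

\begin{lemma} \label{lem:degeneration}
  Let $P$ be a polynomial ring and $f_1, \ldots, f_l \in P$.
  \begin{enumerate}
  \item If the $f_j$ vary in an algebraic family, then $\dim
    H_n(P/(f_1, \ldots, f_l))$ is an upper semicontinuous function on
    the base of the family.
  \item For any weights $w$,
    \[ \dim H_n(P/(f_1, \ldots, f_l)) \le \dim H_n(P/(\init_w f_1, \ldots, \init_w f_l)). \]
  \item $\dim H_n(A) \le \dim H_n(\gr_\fm A)$ for any $A$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) The conditions $f_j \in I$ define a closed subset of the product
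  of $H_n(P)$ with the base. This subset is proper over the base, so
  its fiber dimension is upper semicontinuous.

  (ii) Let $s \in \bC^\times$ scale the variables with weights $w$,
  and divide $s \cdot f_j$ by the lowest power of $s$ occurring in it.
  This gives a family over $\bA^1$ whose member at $s = 0$ is $\init_w
  f_j$. All fibers over $s \neq 0$ are isomorphic, so (i) applies.

  (iii) Choose generators of $\fm$, and use them to write $\gr_\fm A =
  P/(g_1, \ldots, g_l)$ with $g_j$ homogeneous. By successive
  approximation, we may add terms of higher degree to $g_j$ to obtain
  a polynomial $f_j$ which vanishes in $A/\fm^n$. Then $A/\fm^n$ is a
  quotient of $P/(f_1, \ldots, f_l)$. Apply (ii) with all weights
  equal to $1$.
\end{proof}

\subsection{On type $A$ singularities}
\label{sec:type-A}

\subsubsection{}

Fix $m \ge 2$, and grade $T \coloneqq \bC[\xi, \eta]$ by $\bZ/m$, with
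$\deg \xi = 1$ and $\deg \eta = -1$. Write $T_j$ for the part of
degree $j$. Then
\[ T_0 = \bC[x,y,z]/(xy - z^m), \qquad (x,y,z) = (\xi^m, \eta^m, \xi\eta). \]

Let $V = \bigoplus_{j \in \bZ/m} V_j$ be a graded vector space with
dimension vector $d = (d_j)$. Let $\Lambda_d$ be the variety of graded
$T$-module structures on $V$ in which $\xi$ and $\eta$ act
nilpotently. The relation $\xi\eta = \eta\xi$ is the preprojective
relation for the cyclic graph with $m$ vertices and $m$ edges, so
$\Lambda_d$ is Lusztig's nilpotent variety for this graph. For any
graph without loops, the nilpotent variety has pure dimension equal to
half the dimension of the space of representations of the doubled
quiver \cite[Theorem 12.3]{Lus91}. In our case,
\begin{equation} \label{eq:lusztig}
  \dim \Lambda_d = \sum_{j \in \bZ/m} d_j d_{j+1}.
\end{equation}

\subsubsection{}

\begin{proposition} \label{prop:quot}
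  Let $F = \bigoplus_{k=1}^\rho T_{-j_k}$ for some $j_1, \ldots,
  j_\rho \in \bZ/m$. Then
  \[ \dim \Quot_n(T_0, F) \le \max_{d \,:\, d_0 = n} \bigg(\sum_{k=1}^\rho d_{j_k} - \frac12 \sum_{j \in \bZ/m} (d_j - d_{j+1})^2\bigg). \]
\end{proposition}

\begin{proof}
  Let $\widetilde F$ be the free graded $T$-module on generators
  $\epsilon_k$ of degree $j_k$, so that $\widetilde F_0 = F$. For $d$
  with $d_0 = n$, let
  \[ U_d \subset \Lambda_d \times \prod_k V_{j_k} \]
  be the open locus where the $\rho$ vectors generate $V$ over $T$. A
  point of $U_d$ defines a graded surjection $\widetilde F \to V$, and
  taking its kernel in degree $0$ gives a morphism
  \[ \pi_d\colon U_d \to \Quot_n(T_0, F). \]
  The group $\prod_j \GL(V_j)$ acts freely on $U_d$ and preserves the
  fibers of $\pi_d$. By \eqref{eq:lusztig}, the image of $\pi_d$ has
  dimension at most
  \[ \sum_k d_{j_k} + \sum_j d_j d_{j+1} - \sum_j d_j^2, \]
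  which is the expression in the statement.

  It remains to show that finitely many of these images cover
  $\Quot_n(T_0, F)$. Given $K$, let $V \coloneqq \widetilde F/TK$.
  Since $(TK)_0 = T_0 K = K$, we have $V_0 = F/K$. Choose $0 \le a <
  m$ such that $\xi^a \epsilon_k$ has degree $0$. Then
  $\xi^{mn+a}\epsilon_k = x^n \cdot \xi^a \epsilon_k$ lies in $K$, and
  similarly for $\eta$. So $\xi^{m(n+1)}$ and $\eta^{m(n+1)}$ kill
  $V$. Hence $V$ is nilpotent, its dimension is bounded independently
  of $K$, and $K$ lies in the image of $\pi_d$ for $d$ the dimension
  vector of $V$.
\end{proof}

\subsubsection{}

For the rest of the paper, let
\[ N \coloneqq \bC[x,y,z]/(xy) \]
be the coordinate ring of a pair of planes.

\begin{corollary} \label{cor:quot}
  \begin{enumerate}
  \item $\dim \Quot_n(N, N^{\oplus \rho}) \le \rho n$.
  \item If $m = 2$, then
    \[ \dim \Quot_n\big(T_0, T_0^{\oplus (\rho - b)} \oplus T_1^{\oplus b}\big) \le \rho n + \lfloor b^2/4 \rfloor. \]
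  \end{enumerate}
\end{corollary}

\begin{proof}
  (i) For $m \ge n$ we have $N/\fm^n = T_0/\fm^n$, so $N$ may be
  replaced by $T_0$. Apply Proposition~\ref{prop:quot} with all $j_k =
  0$.

  (ii) Write $d_1 = n + \delta$. The expression in
  Proposition~\ref{prop:quot} is then $\rho n + b\delta - \delta^2$.
\end{proof}

\section{Upper bounds}
\label{sec:upper}

\subsection{Hypersurfaces}
\label{sec:hypersurfaces}

\subsubsection{}

Our model singularity is the thickened pair of planes
\[ B_\rho \coloneqq N[t]/(t^\rho) = \bC[x,y,z,t]/(xy, t^\rho), \]
which has multiplicity $2\rho$.

\begin{proposition} \label{prop:model}
  If $\rho \ge 2$ and $n \ge 1$, then $\dim H_n(B_\rho) \le \rho n -
  1$.
\end{proposition}

\begin{proof}
  As an $N$-module, $B_\rho = N \otimes \bC^\rho$, and $t$ acts by a
  non-zero nilpotent matrix on the second factor. So $H_n(B_\rho)$ is
  the locus of $t$-stable submodules in $\Quot_n(N, N \otimes
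  \bC^\rho)$.

  Suppose it has an irreducible component $Y$ of dimension at least
  $\rho n$. By Corollary~\ref{cor:quot}(i), $Y$ is an irreducible
  component of the whole Quot scheme. It is therefore preserved by the
  connected group $\GL_\rho(\bC)$, and every $K \in Y$ is stable under
  all conjugates of $t$. These conjugates span $\mathfrak{sl}_\rho$,
  which generates the full matrix algebra. Hence $K = J \otimes
  \bC^\rho$ for an ideal $J \in H_{n/\rho}(N)$. A second application
  of Corollary~\ref{cor:quot}(i) gives $\dim Y \le n/\rho < \rho n$, a
  contradiction.
\end{proof}

\subsubsection{}

Let $R \coloneqq \bC[x,y,z]$.

\begin{lemma} \label{lem:normal-cone}
  $\dim H_n(R/(x^\rho y^\rho)) \le \dim H_n(B_\rho)$.
\end{lemma}

\begin{proof}
  Write $R/(x^\rho y^\rho) = \bC[x,y,z,t]/(xy - t, t^\rho)$, and apply
  Lemma~\ref{lem:degeneration}(ii) with weights $(0,0,0,1)$.
\end{proof}

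Geometrically, this is the degeneration to the normal cone of the
reduced surface $xy = 0$.

\subsubsection{}

\begin{theorem} \label{thm:hypersurface}
  Suppose $\gr_\fm A = R/(f)$ where $f$ is a form of degree $e$, and
  let $C \subset \bP^2$ be the possibly singular or non-reduced curve
  $f = 0$. Fix $\rho \ge 2$, and assume that either:
  \begin{enumerate}
  \item some line not contained in $C$ meets it at some point with
    multiplicity $i$, where $i \le \rho$ and $e - i \le \rho$; or
  \item $e \le 2\rho$ and $f$ is very general.
  \end{enumerate}
  Then $\dim H_n(A) \le \rho n - 1$ for all $n \ge 1$.
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:degeneration}(iii), we may assume $A = R/(f)$.
  Proposition~\ref{prop:model} and Lemma~\ref{lem:normal-cone} prove
  the bound whenever $f$ divides $x^\rho y^\rho$.

  (i) Choose coordinates in which the line is $z = 0$ and the point is
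  $x = z = 0$. Apply Lemma~\ref{lem:degeneration}(ii) twice. The
  weights $(0,0,1)$ replace $f$ by $f(x,y,0)$, and the weights
  $(1,0,0)$ then replace it by a non-zero multiple of $x^i y^{e-i}$.
  This divides $x^\rho y^\rho$.

  (ii) For each $n$, the non-zero forms of degree $e$ which satisfy
  the bound form an open set, by Lemma~\ref{lem:degeneration}(i). It
  is non-empty because it contains a divisor of $x^\rho y^\rho$. Take
  the intersection over all $n$.
\end{proof}

\subsubsection{}

\begin{corollary} \label{cor:plane}
  Suppose that $e \le 4$, that $C$ contains no triple line, and that
  $C$ is not a union of four distinct concurrent lines. Then $\dim
  H_n(A) \le 2n - 1$ for all $n \ge 1$.
\end{corollary}

\begin{proof}
  We check condition (i) of Theorem~\ref{thm:hypersurface} with $\rho
  = 2$. If $e \le 3$, a general line meets $C$ at a point of
  multiplicity $1$ or $2$, which suffices. If $e = 4$, we need
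  multiplicity exactly $2$, and there are three cases.
  \begin{itemize}
  \item If $C$ has a double component, take a general line.
  \item If $C$ is reduced and has a component which is not a line,
    take the tangent line at a general point of that component. In
    characteristic zero, a general point is not a flex.
  \item Otherwise $C$ consists of four distinct lines which are not
    concurrent. Then some point lies on exactly two of them. Take a
    general line through it. \qedhere
  \end{itemize}
\end{proof}

\subsection{Other cones}
\label{sec:cones}

\subsubsection{}

In this subsection, $\gr_\fm A$ is the homogeneous coordinate ring of
a smooth, connected, projectively normal curve $C$ of degree $e$.

\begin{proposition} \label{prop:space-curves}
  If $C$ is a twisted cubic or an elliptic quartic, then $\dim H_n(A)
  \le 2n-1$ for all $n \ge 1$.
\end{proposition}

\begin{proof}
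  By Lemma~\ref{lem:degeneration} and Proposition~\ref{prop:model}, it
  suffices to find coordinates $(x,y,z,t)$, weights, and two quadrics
  containing $C$ whose initial forms are $xy$ and $t^2$.

  The twisted cubic $(x,y,z,t) = (u^3, v^3, uv^2, u^2v)$ lies on $xy -
  zt$ and $t^2 - xz$. Use the weights $(0,0,1,0)$.

  An elliptic quartic is cut out by two diagonal quadrics, the ratios
  of whose corresponding coefficients are distinct. Eliminating $t^2$
  between them gives a quadric of rank $3$ in the other three
  variables. So we may take the quadrics to be $xy - z^2$ and $t^2 +
  q(x,y,z)$. Use the weights $(1,1,2,0)$.
\end{proof}

\subsubsection{}

Some cones are already finite over a double point of type $A$.

\begin{proposition} \label{prop:square-root}
  Suppose $\cO_C(1) \cong \cL^{\otimes 2}$ for a globally generated
  line bundle $\cL$. Then
  \[ \dim H_n(A) \le \frac{en}{2} + \frac{e^2}{16}. \]
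  If $C$ is a rational normal quartic, then $\dim H_n(A) \le 2n$.
\end{proposition}

\begin{proof}
  Choose sections $\xi, \eta$ of $\cL$ with no common zero. They
  define a morphism $\pi\colon C \to \bP^1$ of degree $\rho = e/2$,
  with $\pi^*\cO(2) = \cO_C(1)$. Write $\pi_*\cO_C =
  \bigoplus_{k=1}^\rho \cO(-a_k)$. By projective normality,
  \[ \gr_\fm A = \bigoplus_{k=1}^\rho \bigoplus_{d \in \bZ} H^0(\bP^1, \cO(2d - a_k)) \cong T_0^{\oplus(\rho - b)} \oplus T_1^{\oplus b} \]
  as modules over $T_0 = \bC[\xi^2, \xi\eta, \eta^2]$, where $b \le
  \rho$ is the number of odd $a_k$. Ideals of $\gr_\fm A$ are
  $T_0$-submodules, so the first claim follows from
  Lemma~\ref{lem:degeneration}(iii) and Corollary~\ref{cor:quot}(ii).

  For the rational normal quartic, take $\cL = \cO_{\bP^1}(2)$. Then
  $\pi_*\cO_C = \cO \oplus \cO(-1)$, so $b = 1$ and $\lfloor b^2/4
  \rfloor = 0$.
\end{proof}

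\section{The dimension of the Hilbert scheme}
\label{sec:main}

\subsection{Large families of ideals}
\label{sec:lower}

\subsubsection{}
\label{sec:compressed}

Let $A$ be the local ring of a surface at a point of multiplicity $e$.
Write
\[ G_r \coloneqq \fm^r/\fm^{r+1}, \qquad g_r \coloneqq \dim G_r, \qquad \ell_r \coloneqq \dim A/\fm^{r+1}, \]
so that $g_r = er + O(1)$ and $\ell_r = er^2/2 + O(r)$. We recall the
count of \cite{Iar72,MP13}. Every subspace between $\fm^{r+1}$ and
$\fm^r$ is an ideal. Taking subspaces of $G_r$ of dimension $\lfloor
g_r/2 \rfloor$ gives
\begin{equation} \label{eq:compressed}
  \dim H_{n_r}(A) \ge \lfloor g_r^2/4 \rfloor = \frac{e n_r}{2} + O(r), \qquad n_r \coloneqq \ell_r - \lfloor g_r/2 \rfloor.
\end{equation}
Note that $n_{r+1} - n_r = O(r)$ and $r = O(\sqrt{n_r})$.

\subsubsection{}

\begin{example}
  Let $C$ be a rational normal curve of degree $2\rho$, so that $g_r =
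  2\rho r + 1$. Subspaces of $G_r$ of codimension $u$ give ideals of
  colength $n = \rho r(r-1) + r + u$, in a family of dimension $u(g_r
  - u)$. For $u = \lfloor (g_r - \rho)/2 \rfloor$, this dimension is
  \[ \rho n + \lfloor (\rho-1)^2/4 \rfloor. \]
  On the other hand $\pi_*\cO_C = \cO \oplus \cO(-1)^{\oplus(\rho-1)}$,
  so $b = \rho - 1$ in the proof of
  Proposition~\ref{prop:square-root}. Thus the upper bound obtained
  there is attained for infinitely many $n$.
\end{example}

\subsubsection{}

For hypersurfaces, ideals between $\fm^{r+2}$ and $\fm^r$ give a bound
with bounded error.

\begin{proposition} \label{prop:two-step}
  Suppose $\gr_\fm A = R/(f)$ with $\deg f = e \ge 3$. For all $n \ge
  \binom{e+1}{3}$,
  \[ \dim H_n(A) > \frac{en}{2} - \frac{e^2(e^2-4)}{48} - 4. \]
  For such $n$ and $e = 4$, $\dim H_n(A)$ is at least $2n - 4$ if $n$
  is even and at least $2n - 5$ if $n$ is odd.
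\end{proposition}

\begin{proof}
  Set $p_r \coloneqq e(2r + 4 - e)/4$. For $r \ge e - 2$, the Hilbert
  function of $R/(f)$ gives
  \begin{equation} \label{eq:hilbert-function}
    g_r = 2p_r - \frac e2, \qquad g_{r+1} = 2p_r + \frac e2, \qquad \ell_r = \frac{2p_r^2}{e} + \frac{e(e^2-4)}{24}.
  \end{equation}
  In particular $\ell_{r+1} - \ell_r = p_r + p_{r+1}$. Since
  $\ell_{e-2} = \binom{e+1}{3}$, there is an $r \ge e-2$ with $|n -
  \ell_r| \le p_r$. Choose integers $a, c \ge 0$ such that
  \[ c - a = n - \ell_r, \qquad p_r - 2 < a + c \le p_r. \]

  Consider pairs of subspaces $V \subset G_r$ of dimension $a$ and $W
  \subset G_{r+1}$ of codimension $c$, with $G_1 V \subset W$. They
  form the zero locus of a section of the rank $3ac$ bundle $\Hom(G_1
  \otimes V, G_{r+1}/W)$ on a product of Grassmannians. We claim this
  locus is non-empty. Since
  \[ (3a + c) + (a + 3c) \le 4p_r = g_{r+1} + g_r, \]
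  either $3a + c \le g_{r+1}$ or $a + 3c \le g_r$. In the first case
  every $V$ can be completed to a pair, and in the second case every
  $W$ can.

  Given $(V, W)$, the subspaces of $\fm^r/\fm^{r+2}$ which meet
  $G_{r+1}$ in $W$ and project onto $V$ form an affine space of
  dimension $ac$. Because $G_1 V \subset W$, each of them defines an
  ideal, of colength $\ell_r - a + c = n$. Therefore, by
  \eqref{eq:hilbert-function},
  \begin{align*}
    \dim H_n(A)
    &\ge a(g_r - a) + c(g_{r+1} - c) - 3ac + ac \\
    &= \frac{en}{2} - \frac{e^2(e^2-4)}{48} - (p_r - a - c)^2.
  \end{align*}
  This proves the first claim. If $e = 4$, then $p_r = 2r$ and $\ell_r
  = 2r^2 + 2$ are even. So $p_r - a - c$ equals $0$ for even $n$ and
  $1$ for odd $n$.
\end{proof}

\subsection{Surfaces with ordinary singularities}
\label{sec:global}

\subsubsection{}

Let $S$ be a surface with finitely many singular points $s_1, \ldots,
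s_k$ and smooth locus $S^\circ$. Stratify $\Hilb^n(S)$ by the lengths
$n_i$ of the parts supported at the $s_i$. Each stratum is the
bijective image of
\[ \Hilb^{n - \sum_i n_i}(S^\circ) \times \prod_i H_{n_i}(\cO_{S,s_i}). \]
By Fogarty's theorem, it has dimension
\begin{equation} \label{eq:strata}
  2n + \sum_i \big(\dim H_{n_i}(\cO_{S,s_i}) - 2n_i\big),
\end{equation}
and the open stratum $\Hilb^n(S^\circ)$ is irreducible.

\subsubsection{}

\begin{theorem} \label{thm:expected}
  Let $S$ be a surface with ordinary singularities. Then $\dim
  \Hilb^n(S) = 2n$ for all $n$ if and only if all multiplicities are
  at most $4$. When this holds and $n \ge 2$, the closure of
  $\Hilb^n(S^\circ)$ is the only component of dimension $2n$ if and
  only if no tangent curve is a rational normal quartic.
\end{theorem}

\begin{proof}
  A local ring with normal tangent cone is normal, so the singular
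  points are isolated. If one of them has multiplicity $e \ge 5$, then
  \eqref{eq:compressed} shows that $\dim \Hilb^{n_r}(S) > 2n_r$ for
  large $r$.

  Now suppose all multiplicities are at most $4$. A smooth, connected,
  projectively normal curve of degree at most $4$ is a plane curve, a
  twisted cubic, an elliptic quartic, or a rational normal quartic. In
  the first three cases, $\dim H_n \le 2n - 1$ for $n \ge 1$, by
  Corollary~\ref{cor:plane} and Proposition~\ref{prop:space-curves}.
  In the last case, $\dim H_n \le 2n$ by
  Proposition~\ref{prop:square-root}. So \eqref{eq:strata} never
  exceeds $2n$. If there is no rational normal quartic, it equals $2n$
  only for the open stratum.

  Finally, if the tangent curve at $s_i$ is a rational normal quartic,
  then the embedding dimension at $s_i$ is $5$ and $H_2(\cO_{S,s_i}) =
  \bP^4$. The stratum with $n_i = 2$ and all other lengths zero then
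  has dimension $2n$.
\end{proof}

\subsubsection{}

\begin{remark} \label{rem:non-ordinary}
  The theorem and its proof remain valid if $S$ is also allowed to
  have isolated hypersurface singularities whose projectivized tangent
  cones contain no triple line and are not four distinct concurrent
  lines. This is because Corollary~\ref{cor:plane} does not require
  $C$ to be smooth.
\end{remark}

\subsubsection{}

\begin{theorem} \label{thm:growth}
  Let $S$ have a single singular point, ordinary of even multiplicity
  $e \ge 4$, with tangent curve $C$.
  \begin{enumerate}
  \item Suppose $C$ is a plane curve which is very general, or which
    meets some line at some point with multiplicity exactly $e/2$.
    Then, for all $n \ge \binom{e+1}{3}$,
    \[ \frac{en}{2} - \frac{e^2(e^2-4)}{48} - 4 < \dim \Hilb^n(S) \le \frac{en}{2}. \]
  \item Suppose $\cO_C(1)$ has a globally generated square root, as is
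    always the case if $C$ has genus at most $e/4$. Then
    \[ \frac{en}{2} - O(\sqrt n) \le \dim \Hilb^n(S) \le \frac{en}{2} + \frac{e^2}{16}. \]
  \end{enumerate}
\end{theorem}

\begin{proof}
  Since $e/2 \ge 2$, the upper bounds follow from \eqref{eq:strata}
  together with Theorem~\ref{thm:hypersurface} and
  Proposition~\ref{prop:square-root} respectively. The lower bound in
  (i) is Proposition~\ref{prop:two-step}. For the lower bound in (ii),
  take the largest $r$ with $n_r \le n$, and add $n - n_r = O(\sqrt
  n)$ points of $S^\circ$ to the family \eqref{eq:compressed}.

  A line bundle of even degree $e$ on a curve of genus $g$ always has
  a square root, which is globally generated once $e/2 \ge 2g$.
\end{proof}

For a very general plane curve of odd degree $e \ge 5$, the same
argument with $\rho = (e+1)/2$ gives $en/2 - O(1) \le \dim \Hilb^n(S)
\le (e+1)n/2$.

\subsection{Ordinary quadruple points}
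\label{sec:quadruple}

\subsubsection{}

\begin{theorem} \label{thm:quadruple}
  Suppose $\gr_\fm A$ is the homogeneous coordinate ring of a smooth
  plane quartic, and let $n \ge 30$. Then
  \[ 2n - 5 \le \dim H_n(A) \le 2n - 4, \]
  and $\dim H_n(A) = 2n-4$ if $n$ is even.
\end{theorem}

By Proposition~\ref{prop:two-step}, only the upper bound is needed. To
set it up, write $A/\fm^n = R/((f) + \fm^n)$ for a polynomial $f = f_4
+ f_5 + \cdots$, so that
\[ H_n(A) = \{I \in H_n(R) : f \in I\}. \]
The ideals $I \not\subset \fm^2$ are handled in
Lemma~\ref{lem:planar}. For the others, we show in
\S\ref{sec:step-1}--\S\ref{sec:step-3} that every family degenerates
to a locus which can be moved in four new directions inside
$\Quot_n(N, N^{\oplus 2})$.

\subsubsection{}

\begin{lemma} \label{lem:planar}
  Let $X \coloneqq \{I \in H_n(R) : I \not\subset \fm^2\}$. If $n \ge
  30$, then $\dim (X \cap H_n(A)) \le 2n - 4$.
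\end{lemma}

\begin{proof}
  Let $I \in X$. After permuting the variables, $\bC[x,y] \to R/I$ is
  surjective. Then $I$ is determined by the kernel $I'$ of this map
  and by the class of $z$ in the maximal ideal of $\bC[x,y]/I'$. Since
  $\dim H_n(\bC[x,y]) = n-1$ \cite{Bri77}, we get $\dim X \le 2n-2$.
  Also $\dim R/(I + \fm^7) \le 28$, and therefore
  \begin{equation} \label{eq:planar-tail}
    \dim (I + \fm^7)/I \ge 2.
  \end{equation}

  The group $\Aut(R/\fm^n)$ preserves $X$. Let $\Omega \subset
  R/\fm^n$ be the orbit of $f$. The tangent space to $\Omega$ at $f'$
  contains $\fm \cdot (\partial_x f', \partial_y f', \partial_z f')$.
  The leading forms of these partial derivatives are a regular
  sequence of three cubics, so they generate all forms of degree $7$.
  By Nakayama's lemma, the tangent space contains $\fm^7/\fm^n$. Then
  \eqref{eq:planar-tail} shows that, for each $I \in X$, the condition
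  $f' \in I$ has codimension at least $2$ in $\Omega$. Hence
  \[ \dim \{(I, f') \in X \times \Omega : f' \in I\} \le (2n - 2) + \dim \Omega - 2. \]
  All fibers of this variety over $\Omega$ are isomorphic to $X \cap
  H_n(A)$.
\end{proof}

\subsubsection{}
\label{sec:step-1}

Fix $h = (1, 3, h_2, \ldots)$ with $\sum_i h_i = n$. Let $H_h \subset
H_n(R)$ be the locally closed locus where $\gr_\fm(R/I)$ has Hilbert
function $h$, and let
\[ H_h(f) \coloneqq \{I \in H_h : f \in I\}. \]
We must show that $\delta \coloneqq \dim H_h(f)$ is at most $2n-4$. We
may assume $H_h(f)$ is non-empty.

First, we degenerate $f$ without leaving $H_h$. As in
Corollary~\ref{cor:plane}, choose coordinates in which $f_4(x,y,0)$ is
divisible by $x^2$ but not by $x^3$. Take the weights $w = (M+1, M,
M+3)$ with $M \gg n$. After rescaling $f$, we have $\init_w f =
x^2y^2$. Let $f_s$, for $s \in \bA^1$, be the corresponding family
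from the proof of Lemma~\ref{lem:degeneration}(ii), and consider
\begin{equation} \label{eq:stratum-family}
  \{(I, s) \in H_h \times \bA^1 : f_s \in I\} \to \bA^1.
\end{equation}
The weight filtration on $R/\fm^n$ refines the $\fm$-adic filtration.
So, for $I \in H_h$, the limit $\lim_{s \to 0} s \cdot I$ still has
Hilbert function $h$. Hence, for $I$ on a component of $H_h(f)$ of
dimension $\delta$, the curve $s \mapsto (s \cdot I, s)$ extends to a
section of \eqref{eq:stratum-family}. Local fiber dimension is upper
semicontinuous, and so there is an irreducible component
\[ Y_1 \subset H_h(x^2y^2), \qquad \dim Y_1 \ge \delta. \]

Next, we find a special point of $Y_1$. The diagonal torus and the
substitutions $z \mapsto z + \alpha x + \beta y$ generate a connected
solvable group which preserves $H_h(x^2y^2)$, and therefore $Y_1$. If
$I \in Y_1$, then its ideal of leading forms is a limit of rescalings
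of $I$ and lies in $H_h$, so it also lies in $Y_1$. Thus the
homogeneous ideals in $Y_1$ form a non-empty projective variety. By
Borel's fixed point theorem, $Y_1$ contains a monomial ideal $I_0$
which is stable under $x\partial_z$ and $y\partial_z$.

Let $c \ge 0$ be minimal such that $xyz^c \in I_0$. We claim that
\begin{equation} \label{eq:standard-monomials}
  z^c,\ xz^c,\ yz^c,\ z^{c+1} \notin I_0.
\end{equation}
For $c = 0$, this holds because $h_1 = 3$. For $c > 0$, if $I_0$
contained any of these monomials, then multiplying by variables and
applying $x\partial_z$ and $y\partial_z$ would give $xyz^{c-1} \in
I_0$.

\subsubsection{}
\label{sec:step-2}

Now we degenerate to the normal cone, near $I_0$. For $\varepsilon \in
\bA^1$, let
\[ B^\varepsilon \coloneqq \bC[x,y,z,t]/(xy - \varepsilon t, t^2), \]
graded with $\deg t = 2$. For every $\varepsilon$, the monomials
divisible by neither $xy$ nor $t^2$ form a basis. Use this basis to
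identify each $B^\varepsilon$ with the graded vector space
\[ F \coloneqq N \oplus Nt. \]
The operators $x, y, z$ on $F$ then depend polynomially on
$\varepsilon$. For $\varepsilon \neq 0$, the isomorphism
$B^\varepsilon \cong R/(x^2y^2)$ given by $t \mapsto xy/\varepsilon$
only rescales monomials. So $I_0$ corresponds to a monomial subspace
$K_0 \subset F$ independent of $\varepsilon$.

Let $X_h$ be the variety of subspaces $K \subset F$ which contain
$F_{\ge n}$ and satisfy
\[ \dim F/(K + F_{>i}) = h_0 + \cdots + h_i \quad \text{for all } i. \]
Consider the closed locus of pairs $(K, \varepsilon) \in X_h \times
\bA^1$ such that $K$ is stable under $x, y, z \in B^\varepsilon$. Its
fiber over $\varepsilon \neq 0$ is $H_h(x^2y^2)$, and it contains the
constant section $K_0$. By upper semicontinuity along this section,
its fiber $Y_2$ over $\varepsilon = 0$ satisfies
\[ Y_2 \subset X_h \cap \Quot_n(N, F), \qquad \dim_{K_0} Y_2 \ge \delta. \]

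\subsubsection{}
\label{sec:step-3}

Let $E \subset N$ be the span of $1, x, y, z$. For $\phi \in E$, let
$\gamma_\phi$ be the $N$-linear automorphism of $F$ given by $1
\mapsto 1$ and $t \mapsto t + \phi$. Note that $\gamma_\phi -
\mathrm{id}$ strictly lowers degree.

\begin{lemma}
  If $\gamma_\phi K_0 \in X_h$, then $\phi = 0$.
\end{lemma}

\begin{proof}
  Let $K \coloneqq \gamma_\phi K_0$. Since $\gamma_\phi$ preserves
  $F_{\le i}$,
  \[ \dim (K \cap F_{\le i}) = \dim (K_0 \cap F_{\le i}). \]
  Since $K$ and $K_0$ both lie in $X_h$ and $K_0$ is graded, the right
  hand side is also the dimension of the image of $K$ under the
  projection $F \to F_{\le i}$. That image contains $K \cap F_{\le
    i}$, so the two are equal for all $i$. Hence $K$ is graded. But
  the top-degree parts of the elements of $K$ span $K_0$, so $K =
  K_0$.

  Now $z^c t \in K_0$, and therefore $\phi z^c = \gamma_\phi(z^c t) -
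  z^c t$ lies in $K_0$. As $K_0$ is spanned by monomials,
  \eqref{eq:standard-monomials} forces $\phi = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadruple}.]
  Consider the morphism
  \[ E \times Y_2 \to \Quot_n(N, F), \qquad (\phi, K) \mapsto \gamma_\phi^{-1} K. \]
  By the lemma, its fiber over $K_0$ is the single point $(0, K_0)$.
  Using Corollary~\ref{cor:quot}(i),
  \[ 4 + \delta \le \dim_{(0,K_0)} (E \times Y_2) \le \dim \Quot_n(N, F) \le 2n. \]
  So $\dim H_h(f) \le 2n - 4$ for every $h$ with $h_1 = 3$. Together
  with Lemma~\ref{lem:planar}, this gives $\dim H_n(A) \le 2n - 4$.
\end{proof}

\phantomsection
\addcontentsline{toc}{section}{References}

\begin{small}
\begin{thebibliography}{CGGS21b}

\bibitem[Bar00]{Bar00}
V.~Baranovsky.
Moduli of sheaves on surfaces and action of the oscillator algebra.
{\it J. Differential Geom.} 55 (2000), 193--227.

\bibitem[Bri77]{Bri77}
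J.~Brian\c{c}on.
Description de $\mathrm{Hilb}^n \mathbf{C}\{x,y\}$.
{\it Invent. Math.} 41 (1977), 45--89.

\bibitem[BI78]{BI78}
J.~Brian\c{c}on and A.~Iarrobino.
Dimension of the punctual Hilbert scheme.
{\it J. Algebra} 55 (1978), 536--544.

\bibitem[CGGS21a]{CGGS21a}
A.~Craw, S.~Gammelgaard, \'A.~Gyenge, and B.~Szendr\H{o}i.
Punctual Hilbert schemes for Kleinian singularities as quiver varieties.
{\it Algebr. Geom.} 8 (2021), 680--704.

\bibitem[CGGS21b]{CGGS21b}
A.~Craw, S.~Gammelgaard, \'A.~Gyenge, and B.~Szendr\H{o}i.
Quot schemes for Kleinian orbifolds.
{\it SIGMA} 17 (2021), 099.

\bibitem[CY26]{CY26}
A.~Craw and R.~Yamagishi.
Hilbert schemes of points on canonical surfaces.
arXiv:2607.08913, 2026.

\bibitem[EL99]{EL99}
G.~Ellingsrud and M.~Lehn.
Irreducibility of the punctual quotient scheme of a surface.
{\it Ark. Mat.} 37 (1999), 245--254.

\bibitem[Fog68]{Fog68}
J.~Fogarty.
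Algebraic families on an algebraic surface.
{\it Amer. J. Math.} 90 (1968), 511--521.

\bibitem[GGGL25]{GGGL25}
F.~Giovenzana, L.~Giovenzana, M.~Graffeo, and P.~Lella.
New components of Hilbert schemes of points and 2-step ideals.
Preprint, 2025.

\bibitem[GL26]{GL26}
M.~Graffeo and P.~Lella.
Components of the nested Hilbert scheme of few points.
arXiv:2601.16765, 2026.

\bibitem[Iar72]{Iar72}
A.~Iarrobino.
Reducibility of the families of 0-dimensional schemes on a variety.
{\it Invent. Math.} 15 (1972), 72--77.

\bibitem[Iar84]{Iar84}
A.~Iarrobino.
Compressed algebras: Artin algebras having given socle degrees and maximal length.
{\it Trans. Amer. Math. Soc.} 285 (1984), 337--378.

\bibitem[Lus91]{Lus91}
G.~Lusztig.
Quivers, perverse sheaves, and quantized enveloping algebras.
{\it J. Amer. Math. Soc.} 4 (1991), 365--421.

\bibitem[MP13]{MP13}
R.~M. Mir\'o-Roig and J.~Pons-Llopis.
Reducibility of punctual Hilbert schemes of cone varieties.
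{\it Comm. Algebra} 41 (2013), 1776--1780.

\bibitem[RS22]{RS22}
R.~Ramkumar and A.~Sammartano.
On the tangent space to the Hilbert scheme of points in $\mathbf{P}^3$.
{\it Trans. Amer. Math. Soc.} 375 (2022).

\bibitem[\v{S}iv26]{Siv26}
K.~\v{S}ivic.
2-step ideals and commuting matrices.
arXiv:2609.24491, 2026.

\bibitem[Zhe23]{Zhe23}
X.~Zheng.
Irreducibility of the Hilbert schemes of points on surfaces with Kleinian singularities.
{\it Comm. Algebra} 51 (2023).

\end{thebibliography}
\end{small}

\end{document}
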